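\documentclass{amsart}
\usepackage{amssymb}
\newcommand\RR{\mathbb{R}}
\newcommand\CC{\mathbb{C}}
\newcommand\SL{\operatorname{SL}}
\newcommand\SO{\operatorname{SO}}
\newcommand\SU{\operatorname{SU}}
\newcommand\Id{\operatorname{Id}}
\newcommand\Tr{\operatorname{Tr}}
\newcommand\re{\operatorname{Re}}
\newcommand\im{\operatorname{Im}}
\newcommand\Cinf{\mathcal{C}^\infty}
\newcommand\olM{\overline{M}}
\newcommand\Mt{\widetilde{M}}
\newcommand\fraka{\mathfrak{a}}
\newcommand\calE{\mathcal{E}}
\newcommand\pa{\partial}
\newcommand\jy{\langle y\rangle}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem*{thm*}{Theorem}
\theoremstyle{remark}
\newtheorem{rem}[lemma]{Remark}
\theoremstyle{definition}
\newtheorem{Def}[lemma]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{(\theenumi)}

\begin{document}

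\title[The resolvent on $\SL(3)/\SO(3)$]
{The resolvent on $\SL(3)/\SO(3)$:\\
asymptotics by reduction to the complex case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Mazzeo and Vasy proved that the resolvent of the Laplacian on
$\SL(3,\RR)/\SO(3)$, applied to a compactly supported function, is an
explicit factor times a function which is smooth on a certain
compactification with corners. We give a short proof which uses neither a
parametrix nor expansions of spherical functions. Flensted-Jensen's
reduction to the complex group writes the Green function as an absolutely
convergent integral over $\RR^3$, and the theorem follows by
differentiating under the integral sign. The same argument computes the
leading coefficient, and applies on the continuous spectrum.
\end{abstract}

\maketitle

\section{Introduction}
On a symmetric space of higher rank, the Green function behaves
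differently along the walls of a Weyl chamber than in its interior, and
the difficulty in describing it lies in the passage from one regime to the
other. For
\[
M=\SL(3,\RR)/\SO(3),
\]
Mazzeo and Vasy \cite{MV} found a compactification $\Mt$ on which the
complete asymptotics, this passage included, become a single smoothness
statement. Our purpose is to prove their theorem by calculus, starting from
a formula which is valid on and off the walls alike.

We first recall the earlier work. For real spectral parameter below the
spectrum, Anker and Ji \cite{AJ} obtained sharp bounds and leading
asymptotics for the Green function of any symmetric space of noncompact
type. They rely on the expansions of spherical functions due to
Harish-Chandra and to Trombi and Varadarajan \cite{TV}; see \cite{GJT} for
the application to the Martin boundary. On the spectrum, leading
asymptotics in Agmon--H\"ormander spaces were given by Kaizuka \cite{Ka}.
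Sawyer \cite{Sa} found an explicit formula for the heat kernel of $M$. The
full expansion in \cite{MV} comes from three-body scattering. Its proof
uses an adapted pseudodifferential calculus, the structure of the resolvent
on product spaces \cite{MVprod}, and an iteration in exponentially weighted
spaces.

To state the theorem, realize $M$ as the real positive definite $3$-by-$3$
matrices of determinant one, with base point $o=\Id$ and the Killing metric.
The Laplacian $\Delta\geq0$ has spectrum $[\lambda_0,\infty)$,
$\lambda_0=1/3$. Put
\[
R(\lambda)=(\Delta-\lambda)^{-1},\qquad
\kappa=i\sqrt{\lambda-\lambda_0},\quad \re\kappa>0 .
\]
The first compactification $\olM$ has two boundary hypersurfaces $H_\sharp$
and $H^\sharp$, with defining functions $\rho_\sharp$ and $\rho^\sharp$.
Taking $-1/\log\rho_\sharp$ and $-1/\log\rho^\sharp$ as new defining
functions gives $\olM_{\log}$, and
\[
\Mt=[\olM_{\log};H_\sharp\cap H^\sharp].
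\]
The hypersurface created by this blow-up is called the front face, and the
lifts of $H_\sharp$ and $H^\sharp$ the side faces. Let $r$ be the distance
to $o$, and $x$ a smooth positive function equal to $1/r$ for $r\geq1$. The
side faces have defining functions $x_\sharp=-x\log\rho^\sharp$ and
$x^\sharp=-x\log\rho_\sharp$. At a point of the front face, let $e_1$ and
$e_3$ be unit vectors on the limiting eigenlines of the smallest and the
largest eigenvalue. These notions are reviewed in \S2.

\begin{thm*}
Let $\lambda\notin[\lambda_0,\infty)$ and $f\in\Cinf_c(M)$. Then
\[
R(\lambda)f=\rho_\sharp\rho^\sharp x^{1/2}
\exp\bigl(-i\sqrt{\lambda-\lambda_0}/x\bigr)\,g,\qquad
g=x_\sharp x^\sharp g_f,\quad g_f\in\Cinf(\Mt).
\]
For a compactly supported distribution $f$, the same is true away from the
singular support of $f$. Furthermore:
\begin{enumerate}
\item If $f$ is the delta function at a point, then $g_f$ has no zeros on
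$\pa\Mt$. Thus $g$ vanishes to exactly first order on the side faces, and
nowhere else on the boundary.
\item For every $f$, the restriction of $g_f$ to the front face is the
product of a nowhere vanishing function, independent of $f$, and
\[
\widehat f=\int_M f(V)\,|V^{-1}e_3|^{-1-6\kappa x^\sharp}\,
|Ve_1|^{-1-6\kappa x_\sharp}\,dV .
\]
\item All of this remains true for $R(\lambda\pm i0)$, $\lambda>\lambda_0$,
with $\kappa$ replaced by its limiting value.
\end{enumerate}
\end{thm*}

\begin{rem}
The theorem in the introduction of \cite{MV} describes $g$ as nonvanishing
on the front face. This cannot be meant literally for every $f$: if
$f=(\Delta-\lambda)\phi$ with $\phi\in\Cinf_c(M)$, then $g$ has compact
support. Parts (i) and (ii) give the precise assertion. In the interior of
the front face, $g$ is nonzero exactly where the Helgason--Fourier
transform $\widehat f$ is. This is so everywhere if, for example, $f\geq0$,
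$f\not\equiv0$, and either $\lambda<\lambda_0$ or the support of $f$ is
small. The expansion in (iii) is announced in \cite{MV} without proof.
\end{rem}

Our starting point is due to Flensted-Jensen \cite{FJ}. He showed that
radial analysis for a split real group can be transferred to its
complexification, where the basic kernels are explicit \cite{Ga}, and he
applied this to the heat kernel. See \cite{Th,Sh} for later uses of his
formula; the reduction is also mentioned in \cite{MVcont} in connection
with analytic continuation. We prove the case we need from scratch. What we
add is that the resulting integral is smooth on $\Mt$, for an elementary
reason. The method depends on the exact group structure, so unlike that of
\cite{MV} it says nothing about perturbations of the metric.

\bigskip

\noindent{\bf Overview of the proof}

\noindent Since $\SL(3)$ acts smoothly on $\Mt$, it suffices to treat the
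Green function $G$ with pole at $o$. The reduction expresses $G$ as an
integral, over $y\in\RR^3$, of the Green function of $\SL(3,\CC)/\SU(3)$.
We write the integrand in terms of the traces of a matrix and of its
inverse, rather than its eigenvalues. In these variables the walls play no
role, and the effect of $y$ is to shift the logarithms of the two traces by
$O(\log|y|)$. Consequently, once the expected leading factor is removed,
each derivative of the integrand on $\Mt$ costs only a power of $\log|y|$.
The integral converges with a power of $|y|$ to spare, so it is smooth.

\bigskip

We describe $\Mt$ and the group action in \S2, and derive the integral
formula in \S3. Smoothness is proved in \S4. In \S5 we compute the boundary
values and finish the proof.

\section{Geometric preliminaries}

\subsection{The compactifications}
The group $\SL(3)$ acts on $M$ by
$\gamma\cdot V=(\gamma V^2\gamma^t)^{1/2}$, and the metric at $o$ is
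$6\Tr A^2$. Let $\fraka$ be the space of real diagonal matrices $h$ with
entries $h_1,h_2,h_3$ of sum zero, and $|h|^2=6\sum h_i^2$. If $V$ is
conjugate to $e^h$, then $r=|h|$. Following \cite{MV}, we define $\olM$ by
three charts, in which $h_3$ denotes the largest $h_i$.

The \emph{corner chart} covers $h_1<h_2<h_3$. Its coordinates are
$\nu=e^{h_2-h_3}$, $\mu=e^{h_1-h_2}$ and the eigenprojections $\Pi_i$, and
we adjoin $H_\sharp=\{\nu=0\}$ and $H^\sharp=\{\mu=0\}$. Here
\begin{equation}\label{eq:corner}
V=e^{h_3}(\Pi_3+\nu\Pi_2+\mu\nu\Pi_1),\qquad
r^2=4(\log^2\nu+\log\nu\log\mu+\log^2\mu).
\end{equation}

The \emph{side chart} covers $h_3>\max(h_1,h_2)$. Its coordinates are
$s=e^{-3h_3/2}$, the projection $\Pi_3$, and the positive operator
$B=e^{h_3/2}V|_{\ker\Pi_3}$, which has determinant one. We adjoin
$\{s=0\}$, the interior of $H_\sharp$. If $\eta=h_2-h_1$, then $\eta^2$ is
a smooth function of $B$, since $\Tr B=2\cosh(\eta/2)$. Here
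\begin{equation}\label{eq:side}
V=e^{h_3}(\Pi_3+sB),\qquad r^2=4\log^2 s+3\eta^2 .
\end{equation}
The third chart is the image of this one under the isometry
$V\mapsto V^{-1}$.

Set $\sigma_\pm=\Tr V^{\pm1}$. The formulas above show that
\[
\rho_\sharp=\sigma_-/\sigma_+^2,\qquad \rho^\sharp=\sigma_+/\sigma_-^2
\]
are smooth defining functions on $\olM$. We use these, since another choice
only changes $g_f$ by a smooth positive factor. Let
\[
u=-\log\rho_\sharp,\qquad v=-\log\rho^\sharp .
\]
As $\sigma_\pm^2\geq3\sigma_\mp$, we have $u,v\geq\log3>1$ on $M$. Near the
corner, $\Mt$ has projective coordinates $(1/v,v/u)$ and $(1/u,u/v)$. By
\eqref{eq:corner} and \eqref{eq:side}, the functions $x$, $x_\sharp=xv$ and
$x^\sharp=xu$ are smooth on $\Mt$. The first vanishes simply on every face,
and the other two define the side faces. The factor to be removed from
$R(\lambda)f$ is
\[
\calE=\rho_\sharp\rho^\sharp x^{1/2}x_\sharp x^\sharp e^{-\kappa/x}
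=\frac{uv\,x^{5/2}}{\sigma_+\sigma_-}\,e^{-\kappa/x}.
\]

\subsection{The group action}
Smoothness of the action on compactifications such as $\olM$ is well known,
cf.\ \cite{Os}. We check the version we need.

\begin{lemma}\label{lem:action}
The action of $\SL(3)$ extends smoothly to $\Mt$ and preserves each face.
The quotient $\calE(\gamma\cdot z)/\calE(z)$ is smooth and nowhere zero on
$\SL(3)\times\Mt$. On the front face, $x_\sharp$ and $x^\sharp$ are
invariant, and the quotient equals
\[
|\gamma e_3|^{-1-6\kappa x^\sharp}\,|\gamma^{-t}e_1|^{-1-6\kappa x_\sharp}.
\]
\end{lemma}

\begin{proof}
Primes denote values at $\gamma\cdot V$, and smoothness is joint in
$(\gamma,V)$. The matrix $e^{-2h_3}\gamma V^2\gamma^t$ is smooth near
$H_\sharp$ and equals $\gamma\Pi_3\gamma^t$ on it. Its largest eigenvalue
$e^{2(h_3'-h_3)}$ is therefore positive and simple near $H_\sharp$. Hence
$h_3'-h_3$ and $\Pi_3'$ are smooth, and $h_3'-h_3=\log|\gamma e_3|$ on
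$H_\sharp$. Likewise $h_1-h_1'$ and $\Pi_1'$ are smooth near $H^\sharp$, on
which $h_1-h_1'=\log|\gamma^{-t}e_1|$. Near the corner these data determine
$\nu'/\nu$, $\mu'/\mu$ and all the $\Pi_i'$. In the side chart they
determine $s'/s$ and $\Pi_3'$, while
\[
(B')^{-2}=e^{h_3-h_3'}\,\gamma^{-t}(B^{-2}+s^2\Pi_3)\gamma^{-1}
\big|_{\ker\Pi_3'}
\]
is smooth and has determinant one, so stays positive definite at $s=0$.
Thus the action on $\olM$ is smooth, and so are $u'-u$ and $v'-v$.

It follows that $u'/u=1+(u'-u)/u$ and $v'/v$ are smooth and positive on
$\olM_{\log}$. So the action is smooth on $\olM_{\log}$ and, by the form of
the projective coordinates, on $\Mt$.

By \eqref{eq:corner} and \eqref{eq:side}, $(r')^2-r^2$ is locally a linear
combination of $1,u,v$ with coefficients smooth on $\olM$. Near the corner
the coefficients of $u$ and $v$ are $12(h_3'-h_3)$ and $12(h_1-h_1')$.
Hence $A=x((r')^2-r^2)$ is smooth near $\pa\Mt$, and so are
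\begin{equation}\label{eq:dist}
xr'=\sqrt{1+xA},\qquad r'-r=\frac{A}{1+xr'} .
\end{equation}
On the front face, $xr'=u'/u=v'/v=1$,
$\sigma_+'/\sigma_+=|\gamma e_3|$ and
$\sigma_-'/\sigma_-=|\gamma^{-t}e_1|$. The remaining assertions follow.
\end{proof}

\section{An integral formula for the Green function}
From now on we assume only that $\re\kappa\geq0$ and $\kappa\neq0$, with
$\lambda=\lambda_0-\kappa^2$. Constants implicit in $\lesssim$ may depend on
$\kappa$, but are locally uniform in it.

\subsection{Eliminating the eigenvalues}
The Green function of the complex space involves $r$ and the function
\[
J(h)=\prod_{i<j}\frac{h_i-h_j}{e^{h_i}-e^{h_j}}
=\prod_{i<j}\frac{h_i-h_j}{2\sinh\frac12(h_i-h_j)},\qquad
0<J\lesssim\frac{(1+r)^3}{\sigma_+\sigma_-}.
\]
We express both through $\sigma_\pm$. For arbitrary $\sigma_\pm>0$, let
\[
P(t)=1+\sigma_+t+\sigma_-t^2+t^3,\qquad
U_+=\int_0^\infty\frac{\sigma_+\,dt}{P(t)},\qquad
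U_-=\int_0^\infty\frac{\sigma_-t\,dt}{P(t)} .
\]
We regard $U_\pm>0$ as functions of $(u,v)\in\RR^2$, which are linear
coordinates equivalent to $(\log\sigma_+,\log\sigma_-)$. Formula
\eqref{eq:r} below is a form of the integral that Sra \cite{Sra} used to
prove the sum of squared logarithms inequality of \cite{BNST}.

\begin{lemma}\label{lem:U}
On $\fraka$,
\begin{equation}\label{eq:J}
\sigma_+\sigma_-J=U_+U_-(U_++U_-)+e^{-u}U_+^3+e^{-v}U_-^3 .
\end{equation}
For $h,h'\in\fraka$, put $\ell_\pm=\log(\sigma_\pm'/\sigma_\pm)$ and
$(u_\tau,v_\tau)=(1-\tau)(u,v)+\tau(u',v')$. Then
\begin{equation}\label{eq:r}
(r')^2-r^2=12\int_0^1
\bigl(\ell_+U_+(u_\tau,v_\tau)+\ell_-U_-(u_\tau,v_\tau)\bigr)\,d\tau .
\end{equation}
\end{lemma}

\begin{proof}
Let $I_\pm=U_\pm/\sigma_\pm$. On $\fraka$ we have
$P(t)=\prod(1+te^{h_i})$, so for $\{i,j,k\}=\{1,2,3\}$,
\[
\frac{h_i-h_j}{e^{h_i}-e^{h_j}}
=\int_0^\infty\frac{dt}{(1+te^{h_i})(1+te^{h_j})}=I_++I_-e^{h_k}.
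\]
Multiplying the three identities gives \eqref{eq:J}. They also say that
$h_i-I_+e^{h_i}+I_-e^{-h_i}$ is independent of $i$. Since $\sum dh_i=0$,
\[
\tfrac1{12}\,d(r^2)=\sum h_i\,dh_i=I_+\,d\sigma_++I_-\,d\sigma_- .
\]
The form on the right is closed on the whole quadrant $\sigma_\pm>0$,
because both mixed derivatives equal $-\int_0^\infty t^2P^{-2}\,dt$. We may
therefore integrate it along the segment $(u_\tau,v_\tau)$, which gives
\eqref{eq:r}.
\end{proof}

\subsection{The complex space}
Let $X=\SL(3,\CC)/\SU(3)$ be the space of positive definite Hermitian
matrices of determinant one, with the action $W\mapsto\gamma W\gamma^*$ and
the invariant metric equal to $6\Tr A^2$ at $\Id$. Then $M\subset X$ as a
submanifold, and the two metrics agree on $\exp\fraka$. Put
$D=\prod_{i<j}(e^{h_j}-e^{h_i})$.

\begin{lemma}\label{lem:radial}
At regular points of $\exp\fraka$, the Laplacian acts on invariant
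functions as $-\delta^{-1}\operatorname{div}_\fraka(\delta\,\nabla_\fraka)$.
Here $\delta=D^2$ for $\SU(3)$ acting on $X$, and
\[
\delta=\prod_{i<j}|\sinh(h_i-h_j)|
\]
both for $\SO(3,\CC)$ acting on $X$ and for $\SO(3)$ acting on $M$.
\end{lemma}

\begin{proof}
It suffices to show that the orbits are orthogonal complements to the flat,
with volume density a constant multiple of $\delta$. The vector field on
$X$ generated by $Z$, evaluated at $e^h$ and translated to $\Id$, is
$Z_h+Z_h^*$, where $Z_h=e^{-h/2}Ze^{h/2}$. Take $Z=aE_{ij}+bE_{ji}$, with
$E_{ij}$ the matrix units, and let $t=(h_i-h_j)/2$. The only nonzero
entries of $Z_h+Z_h^*$ are then $ae^{-t}+\bar be^{t}$, in position $(i,j)$,
and its conjugate. These vectors are orthogonal to the flat, and to each
other for different pairs $\{i,j\}$.

For $\SU(3)$, the diagonal subgroup fixes the flat, and $b=-\bar a$. The
entry is $-2a\sinh t$, whose Jacobian in $a\in\CC$ is $4\sinh^2t$. For
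$\SO(3,\CC)$ we have $b=-a$. The entry is
$-2\re a\sinh t+2i\im a\cosh t$, with Jacobian $2|\sinh2t|$. Finally,
$V\mapsto V^2$ embeds $M$ in $X$ equivariantly and doubles lengths. So for
$M$ we take $a=-b$ real and replace $h$ by $2h$, which again gives
$2|\sinh 2t|$.
\end{proof}

Define
\[
k(r)=r^{-7/2}e^{-\kappa r}\chi(1/r),\qquad
\chi(\tau)=\int_0^\infty e^{-t}t^{5/2}(2\kappa+\tau t)^{5/2}\,dt .
\]
This is a multiple of the Bessel function $r^{-3}K_3(\kappa r)$
\cite[\S7.3]{Wa}, so $k''+7k'/r=\kappa^2k$. From the integral,
$\chi\in\Cinf([0,\infty))$, $\chi(0)\neq0$, and
$k=120\,r^{-6}+O(r^{-5})$ as $r\to0$.

The function $D$ is an alternating sum of the exponentials $e^{h_i-h_j}$,
so $\nabla_\fraka^2D=D/3$. Moreover $DJ$ is a harmonic homogeneous cubic on
the plane $\fraka$. By Lemma~\ref{lem:radial},
\[
(\Delta_X-\lambda)(Jk)=D^{-1}(\kappa^2-\nabla_\fraka^2)(DJk)
=J\,(\kappa^2k-k''-7k'/r)=0 .
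\]
For $W\neq S$ in $X$, let $\Psi(W,S)=J(h')k(r')$, where $e^{h'}$ is
conjugate to $S^{-1}W$, so that $r'=|h'|$ is the distance from $W$ to $S$.
This kernel is invariant and, by \eqref{eq:J}, smooth. It solves
$(\Delta_X-\lambda)\Psi=0$ in $W$, first at regular points and then by
continuity. When $r'$ is bounded away from zero,
\begin{equation}\label{eq:Psi}
|\Psi|\lesssim e^{-r'\re\kappa}/(\sigma_+'\sigma_-'),\qquad
\sigma_\pm'=\Tr(S^{-1}W)^{\pm1}.
\end{equation}

\subsection{The formula}
Let $G$ be the Green function of $\Delta-\lambda$ on $M$ with pole at $o$.
When $\re\kappa=0$, this means the limit in $L^1_{\mathrm{loc}}$ from
$\re\kappa>0$, whose existence is part of the next result. For $y\in\RR^3$,
put $\jy=(1+|y|^2)^{1/2}$ and
\[
m_i=1+2(|y|^2-y_i^2).
\]
Integrating first in $y_1$ and $y_3$, we find
\begin{equation}\label{eq:m}
\int_{\RR^3}\frac{dy}{m_1m_3}
=\int_\RR\frac{\pi^2\,dy_2}{2(1+2y_2^2)}<\infty .
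\end{equation}

\begin{prop}\label{prop:formula}
For $h\in\fraka$ and $y\in\RR^3$ there is $h'\in\fraka$, unique up to
order, with $\sigma_\pm'=\sum m_ie^{\pm h_i}$, and $r'\geq r$. For
$h\neq0$,
\begin{equation}\label{eq:G}
G(e^h)=c\int_{\RR^3}J(h')\,k(r')\,\frac{dy}{\jy},
\end{equation}
where $c\neq0$ is independent of $\kappa$.
\end{prop}

\begin{proof}
The orbit $\Sigma$ of $\Id$ under $\SO(3,\CC)$ is a copy of hyperbolic
$3$-space. In polar coordinates it consists of the matrices
\[
S=\exp(2itZ_n)=\Id+i\sinh(2t)Z_n+2\sinh^2t\,(\Id-nn^t),
\]
where $t\geq0$, $n$ is a unit vector, and $Z_n$ is the cross product with
$n$. With $y=n\sinh t$, the invariant measure $\sinh^2t\,dt\,dn$ is
$dy/\jy$. Both $S$ and $S^{-1}$ have diagonal entries $m_i$. Hence $h'$ is
the element associated with $S^{-1}e^h$. Since $m_i\geq1$, we have
$\ell_\pm\geq0$ in \eqref{eq:r}, so $r'\geq r$.

Let $w(W)=\int_\Sigma\Psi(W,S)\,dS$. For $W$ in a compact set we have
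$\sigma_\pm'\gtrsim\Tr S^{\mp1}\geq\jy^2$, so by \eqref{eq:Psi} the integral
converges locally uniformly off $\Sigma$. There $w$ is an
$\SO(3,\CC)$-invariant solution of $(\Delta_X-\lambda)w=0$, and hence is
smooth. Since $r'\geq r$, the set $\Sigma$ meets $M$ only at $o$. By
Lemma~\ref{lem:radial} and continuity, the restriction of $w$ to
$M\setminus\{o\}$ satisfies $(\Delta-\lambda)w=0$.

Consider $w$ near $o$. Besides $r'\geq r$, the triangle inequality gives
$r'+r\geq4\sqrt3\,t$. Thus $r'\gtrsim r+|y|$ for $|y|\leq1$, and
$r'\gtrsim1$ for $|y|\geq1$. It follows that $w=O(r^{-3})$, and that the
functions $w$ for two values of $\kappa$ differ by $O(r^{-2})$. Now
$(\Delta-\lambda)w$ is supported at $o$, and $\dim M=5$. Its pairing with a
test function $\phi(\cdot/\epsilon)$, in normal coordinates, is therefore
$O(1)$, and changes by $O(\epsilon)$ when $\kappa$ is changed. Hence
$(\Delta-\lambda)w=c_0\delta_o$, with $c_0$ independent of $\kappa$.

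Now let $r\geq1$ and $h_1\leq h_2\leq h_3$. Then
$\sigma_+'\sigma_-'\geq m_1m_3e^{h_3-h_1}$, so \eqref{eq:Psi} and
\eqref{eq:m} give $|w|\lesssim e^{h_1-h_3-r\re\kappa}$. Since
$\delta\leq e^{2(h_3-h_1)}$, the function $w$ is square integrable at
infinity when $\re\kappa>0$. In that case the convolution of $w$ with
$f\in\Cinf_c(M)$ is an $L^2$ solution of $(\Delta-\lambda)F=c_0f$, so it
equals $c_0R(\lambda)f$. Thus $w=c_0G$. As $w>0$ for $\kappa>0$, we have
$c_0\neq0$. The case $\re\kappa=0$ follows by dominated convergence.
\end{proof}

\section{Smoothness at infinity}

\subsection{Tame families}
We work on the neighbourhood of the closed Weyl chamber given by
\[
p=h_3-h_2+2\geq1,\qquad q=h_2-h_1+2\geq1 .
\]
Compactify it to the square $[0,1]^2$ using the coordinates $(1/p,1/q)$,
and blow up the origin. Let $Y$ be the closure of $\{r\geq1\}$ in the
resulting space. By \eqref{eq:corner}, the functions $x$, $xp$ and $xq$ are
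smooth on $Y$. Put $L=1+\log\jy$.

\begin{Def}
A family of functions $F_y\in\Cinf(Y)$, $y\in\RR^3$, is \emph{tame} if for
each $j$ there is an $n$ with $\|F_y\|_{\mathcal C^j(Y)}\lesssim L^n$.
\end{Def}

Tame families form an algebra containing $\Cinf(Y)$. By the chain rule,
this algebra is closed under composition with smooth functions on a compact
interval or square. It also contains all real powers of any real tame
family that is bounded below by a negative power of $L$.

\begin{lemma}\label{lem:crit}
Let $T\geq1$, and let $F(p,q)$ be holomorphic in the region $\re p,\re q>0$,
$|\im p|,|\im q|<1/2$. Suppose that $|F(1,1)|\lesssim T$ and
\[
|\pa_pF|\lesssim\min(1,e^{T-\re p/2}),\qquad
|\pa_qF|\lesssim\min(1,e^{T-\re q/2}).
\]
Then $F$ is a smooth function of $(1/p,1/q)\in[0,1]^2$, and each of its
$\mathcal C^j$ norms is bounded by a constant times a power of $T$.
\end{lemma}

\begin{proof}
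For $p\geq1$ we have $\min(1,e^{T-p/2})\lesssim(T/p)^n$ for every $n$. By
Cauchy's estimates, at real points $p,q\geq1$ any derivative of $F$
involving $\pa_p$ is $O((T/p)^n)$, and any derivative involving $\pa_q$ is
$O((T/q)^n)$. Taking the geometric mean, one involving both is
$O((T^2/pq)^n)$. Therefore $(p^2\pa_p)^i(q^2\pa_q)^jF$ is bounded by a
power of $T$ when $i+j\geq1$. Up to sign these are the derivatives in
$(1/p,1/q)$, and $F$ itself is bounded by integrating from $(1,1)$.
\end{proof}

\begin{lemma}\label{lem:tame}
The functions $U_+-u$ and $U_--v$ are smooth in $(1/u,1/v)\in[0,1]^2$. With
$h'$ as in Proposition~\ref{prop:formula}, the families $\ell_\pm$, $u-p$
and $v-q$ are tame.
\end{lemma}

\begin{proof}
We use repeatedly that a sum of complex numbers with arguments in $(-1,1)$
has modulus comparable to the sum of their moduli.

Let $a=e^{-u}$ and $b=e^{-v}$. Rescaling $t$ by $\sigma_+/\sigma_-$ gives
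\[
U_+=\int_0^\infty\frac{dt}{Q},\qquad Q=a+t+t^2+bt^3 .
\]
This is holomorphic for $(u,v)$ in the region of Lemma~\ref{lem:crit}.
There $|a|,|b|<1$ and $|t^2+bt^3|\lesssim\sqrt t\,|Q|$. Since
$a\int_0^\infty(a+t)^{-2}\,dt=1$, we obtain
\begin{align*}
|\pa_uU_+-1|&=\Bigl|a\int_0^\infty\bigl(Q^{-2}-(a+t)^{-2}\bigr)\,dt\Bigr|
\lesssim\int_0^\infty\frac{|a|\sqrt t\,dt}{(|a|+t)^2}\lesssim|a|^{1/2},\\
|\pa_vU_+|&=\Bigl|b\int_0^\infty t^3Q^{-2}\,dt\Bigr|
\lesssim\int_0^\infty\frac{|b|\,dt}{(1+t)(1+|b|t)}\lesssim|b|^{1/2}.
\end{align*}
So Lemma~\ref{lem:crit} applies to $U_+-u$ with $T=1$. The substitution
$t\mapsto1/t$ shows that $U_-(u,v)=U_+(v,u)$, which settles $U_--v$.

Next, since $1\leq m_i\leq e^{2L}$, Lemma~\ref{lem:crit} applies with
$T=2L$ to
\begin{equation}\label{eq:ell}
\begin{split}
\log\sigma_+'-h_3&=\log(m_3+m_2e^{2-p}+m_1e^{4-p-q}),\\
\log\sigma_-'+h_1&=\log(m_1+m_2e^{2-q}+m_3e^{4-p-q}).
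\end{split}
\end{equation}
Hence these are tame. At $y=0$ they reduce to $\log\sigma_+-h_3$ and
$\log\sigma_-+h_1$. Each of $\ell_\pm$, $u-p$ and $v-q$ is a linear
combination of these four functions and a constant.
\end{proof}

\subsection{Differentiation under the integral sign}

\begin{prop}\label{prop:smooth}
The function $g_o=G/\calE$ is smooth on $\Mt\setminus\{o\}$.
\end{prop}

\begin{proof}
The family $u_\tau-p=u-p+\tau(2\ell_+-\ell_-)$ is tame, uniformly in
$\tau\in[0,1]$, and hence so is $u_\tau/p$. Since $u_\tau\geq1$,
\[
p/u_\tau\leq1+|u_\tau-p|\lesssim L^n .
\]
Therefore $p/u_\tau$ is tame, and so is $1/u_\tau$. The same holds for
$1/v_\tau$. By Lemma~\ref{lem:tame} and composition, the functions
\[
U_+-u_\tau,\qquad U_--v_\tau,\qquad e^{-u_\tau}U_+^3,\qquad
e^{-v_\tau}U_-^3,
\]
with $U_\pm$ evaluated at $(u_\tau,v_\tau)$, are all tame, uniformly in
$\tau$. Inserting this in \eqref{eq:r}, and in \eqref{eq:J} at $h'$, gives
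\begin{equation}\label{eq:AK}
\begin{split}
A&:=x\bigl((r')^2-r^2\bigr)=12(\ell_+x^\sharp+\ell_-x_\sharp)+xF_1,\\
K&:=\frac{x}{uv}\,\sigma_+'\sigma_-'J(h')
=\Bigl(1+\frac{F_2}u\Bigr)\Bigl(1+\frac{F_3}v\Bigr)
(x^\sharp+x_\sharp+xF_4)+xF_5,
\end{split}
\end{equation}
with tame $F_i$. In particular $A$ and $K$ are tame. As $A\geq0$, it
follows from \eqref{eq:dist} that $(xr')^{-7/2}$, $r'-r$ and
$1/r'=x/(xr')\in[0,1]$ are tame as well.

Dividing \eqref{eq:G} by $\calE$, we get
\begin{equation}\label{eq:go}
g_o=c\int_{\RR^3}K\,(xr')^{-7/2}\chi(1/r')\,e^{\Phi}\,\frac{dy}{\jy},
\qquad \Phi=-\ell_+-\ell_--\kappa(r'-r).
\end{equation}
Both $\Phi$ and the factor in front of $e^\Phi$ are tame. On $Y$ we have
$e^{\ell_+}\gtrsim m_3$, $e^{\ell_-}\gtrsim m_1$ and $\re\kappa\,(r'-r)\geq0$,
so $|e^\Phi|\lesssim1/(m_1m_3)$. Every $\mathcal C^j(Y)$ norm of the
integrand is thus bounded by a constant times
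\[
\frac{L^n}{\jy\,m_1m_3}\lesssim\frac1{m_1m_3},
\]
which is integrable by \eqref{eq:m}. Hence $g_o\in\Cinf(Y)$.

It remains to pass from $Y$ to $\Mt$. The function $g_o$ is
$\SO(3)$-invariant. In the corner chart $p=2-\log\nu$ and $q=2-\log\mu$, so
$g_o$ is smooth on the part of $\Mt$ lying over this chart. This leaves the
points $\eta=0$ of the side charts. There $p=2-\log s-\eta/2$ and
$q=2+\eta$, so $g_o$ is smooth in $(-1/\log s,\eta)$ for $|\eta|<1$. It is
even in $\eta$, and a smooth even function is a smooth function of the
square of the variable, also with parameters \cite{Wh}. Since $\eta^2$ is
smooth on $\Mt$, the proof is complete.
\end{proof}

\section{Leading coefficients and general sources}

\subsection{Boundary values}

\begin{prop}\label{prop:lead}
The function $g_o$ has no zeros on $\pa\Mt$. On the front face, with
$\alpha=6\kappa x^\sharp$ and $\beta=6\kappa x_\sharp$,
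\begin{equation}\label{eq:lead}
g_o=\frac{\pi^{3/2}}8\,c\,\chi(0)\,(x^\sharp+x_\sharp)
\prod_{\zeta=\alpha,\,\beta,\,\alpha+\beta}
\frac{\Gamma(\frac12+\frac\zeta2)}{\Gamma(1+\frac\zeta2)} .
\end{equation}
\end{prop}

\begin{proof}
On the front face $x=1/u=1/v=0$, and \eqref{eq:ell} gives
$\ell_+=\log m_3$, $\ell_-=\log m_1$. By \eqref{eq:dist}, \eqref{eq:AK} and
\eqref{eq:go},
\[
g_o=c\,\chi(0)\,(x^\sharp+x_\sharp)\,I,\qquad
I=\int_{\RR^3}m_3^{-1-\alpha}m_1^{-1-\beta}\,\jy^{-1}\,dy .
\]
Write each of the three factors as a Gamma integral, with variables $a$,
$b$, $t$, and evaluate the Gaussian integral in $y$. Then scale out
$a+b+t$. This yields
\begin{align*}
\Gamma(1+\alpha)\Gamma(1+\beta)\,I
&=\pi\int_{\RR_+^3}\frac{a^\alpha b^\beta e^{-a-b-t}\,da\,db\,dt}
{\sqrt{t(t+2a)(t+2b)(t+2a+2b)}}\\
&=\pi\,\Gamma(1+\alpha+\beta)\int_{\substack{a,b>0\\ a+b<1}}
\frac{a^\alpha b^\beta\,da\,db}{\sqrt{(1-(a+b)^2)(1-(a-b)^2)}} .
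\end{align*}
Substitute $a=\cos\theta\cos\varphi$, $b=\sin\theta\sin\varphi$, where
$0<\varphi<\theta<\pi/2$. Since $a\pm b=\cos(\theta\mp\varphi)$, the
Jacobian cancels the square root. By symmetry in $\theta$ and $\varphi$,
the last integral is
\[
\frac12\Bigl(\int_0^{\pi/2}\cos^\alpha\theta\,\sin^\beta\theta\,
d\theta\Bigr)^2
=\frac18\left(\frac{\Gamma(\frac{1+\alpha}2)\,\Gamma(\frac{1+\beta}2)}
{\Gamma(1+\frac{\alpha+\beta}2)}\right)^2 .
\]
The duplication formula now gives \eqref{eq:lead}. As
$\re\alpha,\re\beta\geq0$ and $x^\sharp+x_\sharp>0$, this is nonzero on the
closed front face.

For the side faces we use the equation. In the side chart put
$\xi=-2\log s$. Then $r^2=\xi^2+3\eta^2$ and
$2\delta=|\sinh\eta|\,(\cosh\xi-\cosh\eta)$, so
\[
-\Delta=\pa_\xi^2+\pa_\xi+\tfrac13(\pa_\eta^2+\coth\eta\,\pa_\eta)
\]
on invariant functions, up to first order terms with coefficients
$O(e^{-\xi})$. By Proposition~\ref{prop:smooth},
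$G=\xi^{-3/2}e^{-(\kappa+1/2)\xi}\phi(1/\xi,\eta)$, where $\phi$ is smooth
and $\phi_0=\phi(0,\cdot)$ is $g_o$ times a nonvanishing function. Letting
$\xi\to\infty$ in $(\Delta-\lambda)G=0$ gives
\[
\phi_0''+\coth\eta\;\phi_0'+\tfrac14\phi_0=0 .
\]
The solutions which are smooth at $\eta=0$ are the multiples of the
Legendre function
\[
P_{-1/2}(\cosh\eta)=\frac1\pi\int_0^\pi
(\cosh\eta+\sinh\eta\cos\theta)^{-1/2}\,d\theta>0 .
\]
So on the interior of this side face $g_o$ vanishes either nowhere or
identically. The second case is impossible, because $g_o$ is continuous and
is nonzero where this face meets the front face. The other side face is
handled by $V\mapsto V^{-1}$.
\end{proof}

\begin{rem}
By the Gindikin--Karpelevich formula, the product of $x_\sharp x^\sharp$
and \eqref{eq:lead} is a multiple of the reciprocal of Harish-Chandra's
$\mathbf c$-function, as one expects from \cite{AJ}.
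\end{rem}

\subsection{Proof of the theorem}
Regard $V\in M$ as an element of $\SL(3)$, so that $V^{-1}\cdot V=o$. The
Schwartz kernel of $R(\lambda)$ is $G(V^{-1}\cdot z)$. By
Lemma~\ref{lem:action} and Proposition~\ref{prop:smooth},
\[
\mathcal K(z,V)=\frac{G(V^{-1}\cdot z)}{\calE(z)}
=g_o(V^{-1}\cdot z)\,\frac{\calE(V^{-1}\cdot z)}{\calE(z)}
\]
is smooth on $\Mt\times M$ away from the diagonal of $M\times M$. For any
compactly supported distribution $f$, the function
\[
g_f(z)=\frac{R(\lambda)f(z)}{\calE(z)}
=\langle f,\mathcal K(z,\cdot)\rangle
\]
is therefore smooth on $\Mt\setminus\operatorname{supp}f$, a neighbourhood
of $\pa\Mt$. By elliptic regularity it is also smooth on $M$ away from the
singular support of $f$. This proves the expansion.

By Lemma~\ref{lem:action} and Proposition~\ref{prop:lead}, $\mathcal K$ has
no zeros on $\pa\Mt\times M$, which is (i). On the front face $g_o$ depends
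only on the invariant functions $x_\sharp$ and $x^\sharp$, so the last
formula of Lemma~\ref{lem:action} gives $g_f=g_o\widehat f$. This is (ii).
Finally, we have used only that $\re\kappa\geq0$ and $\kappa\neq0$, so (iii)
has been proved at the same time. \qed

\end{document}
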